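\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\def\R{\mathbb{R}}
\def\Id{{\rm Id}}
\def\SO{{\rm SO}}
\def\epsilon{\varepsilon}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\dv}[1]{\,{\rm d}#1}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Pointwise geometric rigidity and mixed growth]{A pointwise geometric rigidity estimate and mixed growth conditions up to the endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

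\begin{document}

\begin{abstract}
Geometric rigidity for gradient fields is known to hold in $L^p+L^q$ for $1<p<q<\infty$. We derive it from a pointwise inequality which contains no exponent and does not require the field to be a gradient. On a uniform domain, a matrix field differs from a field of rotations by at most a sparse sum of averages of its distance from $\SO(n)$, and the variation of the field of rotations is bounded by the mass of the curl. This gives rigidity with mixed growth for all $1\le p\le q\le\infty$, with weak $L^1$ and exponential integrability at the endpoints and with constants of optimal order, as well as estimates with Muckenhoupt weights and variable exponents. One field of rotations serves for all of these. For gradients it is constant, and the results hold on John domains.
\end{abstract}

\maketitle

\section{Introduction}

The rigidity estimate of Friesecke, James and M\"uller \cite{FJM} bounds the $L^2$ distance of a deformation gradient from one rotation by its $L^2$ distance from $\SO(n)$. It extends to $L^p$, $1<p<\infty$, see \cite{CS} and the recent account \cite{Co}. Motivated by plasticity, Conti, Dolzmann and M\"uller \cite[Theorem~1.1]{CDM} proved a version with mixed growth. If $\Omega$ is a bounded Lipschitz domain, $1<p<q<\infty$ and $\dist(Du,\SO(n))=f+g$, then $Du=R+F+G$ with a rotation $R$ and
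\[
\|F\|_p\le c(\Omega,p,q)\|f\|_p\,,\qquad \|G\|_q\le c(\Omega,p,q)\|g\|_q\,.
\]

Two restrictions stand out. The exponents $p=1$ and $q=\infty$, which correspond to linear growth and to bounded strain, are excluded. Moreover, the elastic strain $\beta$ of a crystal with dislocations is not a gradient; its curl is a measure. In this paper we remove both restrictions at the same time. We write
\[
[F]_1=\|F\|_{L^{1,\infty}(\Omega)}\,,\qquad
[F]_p=\frac{p-1}{p^2}\|F\|_{L^p(\Omega)}\,,\qquad
[F]_\infty=\sup_{r\ge2}\frac{\|F\|_{L^r(\Omega)}}{r\,|\Omega|^{1/r}}
\]
for $1<p<\infty$. The last quantity is a norm on the Orlicz space $\exp L$. We prove the following.

\begin{theorem}\label{theo:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded uniform domain, and let $\beta\in L^1(\Omega;\R^{n\times n})$ be such that $\Curl\beta$ is a finite measure. Then there is a field $R\in BV(\Omega;\SO(n))$ with
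\begin{equation}\label{eqBV}
|DR|(\Omega)\le c\,|\Curl\beta|(\Omega)
\end{equation}
and the following property. Whenever $1\le p\le q\le\infty$ and $\dist(\beta,\SO(n))=f+g$ with $f\in L^p(\Omega)$ and $g\in L^q(\Omega)$, there are matrix fields $F$ and $G$ with
\begin{equation}\label{eqmixed}
\beta=R+F+G\quad\text{a.e.\ in }\Omega\,,\qquad [F]_p\le c\|f\|_{L^p(\Omega)}\,,\qquad [G]_q\le c\|g\|_{L^q(\Omega)}\,.
\end{equation}
The constant $c$ depends only on $n$ and the uniformity constant of $\Omega$. If $\Curl\beta=0$, then $R$ is constant, and the assertion holds on every bounded John domain, with $c$ depending only on $n$ and the John constant.
\end{theorem}

We emphasize that neither $R$ nor $c$ depends on the exponents. Bounded Lipschitz domains are uniform, and bounded uniform domains are John domains. The theorem follows from a pointwise estimate. We call a countable family $\cS$ of cubes \emph{$c$-sparse} if there are measurable sets $E_S\subset S$ with $|S|\le c|E_S|$ and $\sum_{S\in\cS}\chi_{E_S}\le c$. We set
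\[
\cA_\cS f=\sum_{S\in\cS}\av{|f|}_S\,\chi_S\,,
\]
where $\av{\cdot}_S$ is the mean value over $S$ and $f$ is extended by zero outside its domain.

\begin{theorem}\label{theo:pointwise}
In either of the two situations of Theorem~\ref{theo:main} there are a field $R\in BV(\Omega;\SO(n))$ which satisfies \eqref{eqBV} and a $c$-sparse family $\cS$ such that
\begin{equation}\label{eqpointwise}
|\beta-R|\le c\,\cA_\cS\bigl(\dist(\beta,\SO(n))\bigr)\qquad\text{a.e.\ in }\Omega\,.
\end{equation}
\end{theorem}

For gradients and $1<p\le q<\infty$, the theorem of \cite{CDM} was extended to Jones domains by Neukamm and Richter \cite{NR} and to variable exponents by Almi, Caponi, Friedrich and Solombrino \cite{ACFS}. For incompatible fields, the estimates in the literature compare $\beta$ with a constant rotation and add the mass of the curl to the right-hand side. The critical exponent $n/(n-1)$ was treated by M\"uller, Scardia and Zeppieri \cite{MSZ} for $n=2$ and by Conti and Garroni \cite{CG} in general. Lauteri and Luckhaus \cite{LL} considered bounded fields and $n/(n-1)<p\le2$, and they proved \eqref{eqBV} when $\beta=R$ takes values in $\SO(n)$; see \cite{NM} for smooth fields. Ginster \cite{Gi} obtained mixed growth for $n=2$ and $1<p<q=2$. In Section~\ref{secappl} we recover these estimates for incompatible fields from \eqref{eqpointwise} and treat weights and variable exponents. We also show there that the endpoint norms cannot be replaced by those of $L^1$ and $L^\infty$, that the dependence on $p$ has the correct order, and that John domains do not suffice if $\Curl\beta\neq0$.

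The proof rests on a maximum principle. Where $\Curl\beta$ has almost constant direction, the averages of $\beta$ are monotone along suitable paths, and so their oscillation does not grow on passing to smaller scales (Section~\ref{seclocal}). A loss of a factor $1+\epsilon$ per scale would destroy the estimate for large $q$, so this has to be shown with additive errors only. Changes of direction have a summable cost, since they reduce the mass of the averaged curl (Section~\ref{secchain}). In Section~\ref{secglobal} the increments of the averages of $\beta$ are assigned to $R$ as long as their amplitude exceeds the strain accumulated on larger scales. The use of the loss of mass under averaging goes back to Ayoush, Stolyarov and Wojciechowski \cite{ASW} and Stolyarov \cite{Sto}. Sparse domination is due to Lerner, see \cite{LN}, and the counting of dyadic cubes against a $BV$ norm is in the spirit of \cite{CDDD}.

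\bigskip

\textit{Notation.} We set $(\Curl\beta)_{ijk}=D_k\beta_{ij}-D_j\beta_{ik}$ and denote by $V$ the space of tensors which are antisymmetric in $j,k$. Norms of matrices and tensors are Euclidean. Throughout,
\[
\mu=\Curl\beta\,,\qquad d=\dist(\beta,\SO(n))\,,
\]
and $P$ is a measurable field of rotations with $|\beta-P|=d$. We put
\[
w(y,t)=\int P(y+tz)\psi(z)\dv{z}\,,\qquad \psi(z)=c_n(1-|z|^2)_+^{2n+1}\,,\qquad \int\psi\dv{z}=1\,,
\]
and $Dw$ is the gradient with respect to $y$. Cubes are parallel to the axes, and dyadic cubes are half-open. The side length of $Q$ is $\ell_Q$, and $\lambda Q$ is the concentric dilate. The letter $c$ denotes positive constants whose value may vary. Up to and including Proposition~\ref{prop:interior} they depend only on $n$.

\section{Local estimate: curl with almost constant direction}\label{seclocal}

Let $s=2n/(2n-1)$. In this section we assume that, in some open set,
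\begin{equation}\label{eqdec}
\Curl\beta=\nu+\Div h
\end{equation}
with a $V$-valued Radon measure $\nu$ and $h\in L^s$. For balls $B=B(y,t)$ compactly contained in this set we define
\[
\theta(B)=t^{1-n}|\nu|(B)\,,\qquad e(B)=\av{d}_B+\av{|h|^s}_B^{1/s}\,.
\]

\begin{lemma}\label{lem:basic}
For $R\in\SO(n)$ there is a linear map $\Lambda_R$ on $V$, Lipschitz continuous in $R$, such that $\frac12|v|\le|\Lambda_Rv|\le\frac32|v|$ and
\begin{equation}\label{eqidentity}
DP=\Lambda_R\nu+\Div k\qquad\text{with}\qquad |k|\le c\bigl(d+|h|+|P-R|^2\bigr)\,.
\end{equation}
Moreover, for $B=B(y,t)$ and $\lambda>0$,
\begin{gather}
\min_{R\in\SO(n)}\av{|P-R|^2}_B\le c\bigl(e(B)+\theta(B)^s\bigr)\,,\label{eqquad}\\
t\bigl(|Dw|+|\partial_tw|\bigr)(y,t)\le c\,(\theta+e)(B)\,,\label{eqgrad}\\
\Bigl|\Bigl\{x\in B:\sup_{\rho\le t}|w(x,\rho)-w(x,t)|>\lambda\Bigr\}\Bigr|\le \frac{c\,t^n}{\lambda}\,(\theta+e)(2B)\,.\label{eqweak}
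\end{gather}
\end{lemma}

\begin{proof}
Let $X=R^TP-\Id$ and $Y=X+X^T=-X^TX$. Then $C=\Curl X=R^T\Curl P$ and
\[
2D_kX_{ij}=C_{ijk}-C_{jik}-C_{kij}+D_kY_{ij}+D_jY_{ik}-D_iY_{jk}\,.
\]
Since $\Curl P=\nu+\Div h+\Curl(P-\beta)$, this gives \eqref{eqidentity}. The lower bound for $\Lambda_R$ follows from $(\Lambda_Rv)_{ijk}-(\Lambda_Rv)_{ikj}=v_{ijk}$.

To prove \eqref{eqquad} we may assume $t=1$ and $e(B)\le1$. Finite measures belong to $W^{-1,s}(B)$. By the Poincar\'e lemma in this space \cite{CM} we can write $\beta=Du+\beta'$ with $u\in W^{1,1}(B;\R^n)$ and $\|\beta'\|_s\le c(\theta+e)(B)$. Let $d_u=\dist(Du,\SO(n))$ and $J=\int_B\min\{d_u,d_u^2\}\dv{x}$. By Lipschitz truncation \cite[Theorem~3.2]{CDM}, $u$ agrees with a $c$-Lipschitz map outside a set of measure at most $c\int_{\{|Du|>2n\}}|Du|\dv{x}\le cJ$. The $L^2$ rigidity estimate \cite[Theorem~3.1]{FJM} for this map gives a rotation $R$ with $\int_B\min\{1,|Du-R|^2\}\dv{x}\le cJ$. As $P$ is bounded and $d_u\le d+|\beta'|$, we obtain $\int_B|P-R|^2\dv{x}\le c\int_B(d+|\beta'|^s)\dv{x}$, which is \eqref{eqquad}.

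With this rotation, $\av{|k|}_B\le c(e+\min\{1,\theta^s\})(B)\le c(\theta+e)(B)$. In the sense of distributions,
\begin{equation}\label{eqderiv}
Dw=\int DP(y+tz)\,\psi(z)\dv{z}\,,\qquad \partial_tw=\int DP(y+tz)\,z\,\psi(z)\dv{z}\,,
\end{equation}
and \eqref{eqgrad} follows. For \eqref{eqweak} we use the rotation which belongs to $2B$ and integrate the second formula from $\rho$ to $t$. The contribution of $\nu$ is at most $c\int_{2B}|x-x'|^{1-n}\dv{|\nu|(x')}$. That of $k$ is a sum of terms $\int_\rho^t(k\chi_{2B})*\varphi_r\dv{r}/r$, where $\varphi\in C^1_c$ has integral zero and $\varphi_r=r^{-n}\varphi(\cdot/r)$. These are smooth truncations of a singular integral, and their supremum over $\rho$ is of weak type $(1,1)$, see \cite[Chapter~II]{St}.
\end{proof}

We fix the constants
\[
c_0=\frac1{2\sqrt n}\,,\qquad \alpha=\frac{c_0}8\,,\qquad \epsilon=\frac{c_0\alpha^2}2\,,\qquad L=\frac6\alpha\,,\qquad \kappa=\frac1{100L}\,.
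\]
Let $\Xi\colon\R^n\to\R^{n\times n}$ be linear with $|\Xi|=1$, and let $E\ge0$. We say that $w$ is \emph{$(\Xi,E)$-monotone} at $(y,t)$ if at this point
\begin{equation}\label{eqmono}
\bigl|Dw-|Dw|\,\Xi\bigr|\le\epsilon|Dw|+E/t\,,\qquad |\partial_tw|\le6|Dw|+E/t\,.
\end{equation}
The next lemma is the maximum principle. Its constant is independent of the number of scales.

\begin{lemma}\label{lem:max}
Let $t_j=2^{-j}t_0$ and $l\ge1$. Suppose that $w$ is $(\Xi_j,E_j)$-monotone on $\overline B(x,Lt_j)\times[t_{j+1},t_j]$ for $0\le j<l$. Then
\[
|w(y,t_l)-w(x,t_0)|\le c\osc_{B(x,Lt_0)}w(\cdot,t_0)+c\sum_{j<l}E_j\qquad\text{for }|y-x|\le4t_l\,.
\]
\end{lemma}

\begin{proof}
We choose inductively unit vectors $\omega_j$ with $|\Xi_j\omega_j|\ge c_0$. There is always a unit vector $\omega$ with $|\Xi_{j+1}\omega|\ge2c_0$, and likewise for $\Xi_0$. Suppose that $|\Xi_{j+1}-\Xi_j|\le3\epsilon$. By the parallelogram law, one of the two vectors $\omega_j\pm\alpha\omega$ gives after normalization an $\omega_{j+1}$ with
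\[
|\Xi_{j+1}\omega_{j+1}|^2\ge\frac{(c_0-3\epsilon)^2+4c_0^2\alpha^2}{1+\alpha^2}\ge c_0^2\,,\qquad|\omega_{j+1}-\omega_j|\le2\alpha\,.
\]
If $|\Xi_{j+1}-\Xi_j|>3\epsilon$ we take $\omega_{j+1}=\omega$. In this case \eqref{eqmono} for $j$ and $j+1$ gives
\begin{equation}\label{eqslice}
\osc_{B(x,Lt_{j+1})}w(\cdot,t_{j+1})\le c(E_j+E_{j+1})\,.
\end{equation}
We set $\omega_l=\omega_{l-1}$, $E_l=0$, $w_j^\pm=w(x\pm Lt_j\omega_j,t_j)$ and $\xi_j=w_j^+-w_j^-$.

Let $K_j$ be the convex cone of matrices which form an angle of at most $\pi/6$ with $\Xi_j\omega_j$. If $|\omega'-\omega_j|\le2\alpha$ and $|\lambda|\le1/L$, then \eqref{eqmono} shows that
\[
\bigl|Dw\,\omega'+\lambda\partial_tw-|Dw|\,\Xi_j\omega_j\bigr|\le4\alpha|Dw|+cE_j/t_j\,.
\]
Hence this directional derivative is within $cE_j/t_j$ of $K_j$. Integrating along segments, we find that the three matrices
\[
w_j^+-w_{j+1}^+\,,\qquad \xi_{j+1}\,,\qquad w_{j+1}^--w_j^-
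\]
are within $c(E_j+E_{j+1})$ of $K_j$. In the second case above we first use \eqref{eqslice} to replace $\omega_{j+1}$ by $\omega_j$. The sum of the three matrices is $\xi_j$, and two elements of $K_j$ form an angle of at most $\pi/3$. Therefore
\[
|\xi_j|\ge|\xi_{j+1}|+\tfrac12|w_j^+-w_{j+1}^+|-c(E_j+E_{j+1})\,.
\]
Summation gives $|\xi_l|+\frac12|w_l^+-w_0^+|\le|\xi_0|+c\sum E_j$. Finally, $w_l^+-w(y,t_l)$ and $w(y,t_l)-w_l^-$ are within $cE_{l-1}$ of $K_{l-1}$, so that $|w_l^+-w(y,t_l)|\le|\xi_l|+cE_{l-1}$.
\end{proof}

Let $\epsilon_0>0$ be a small constant, to be fixed in Proposition~\ref{prop:mono}. Until then the constants $c$ do not depend on it. We call $\nu$ \emph{narrow} if there is a unit tensor $v\in V$ such that $|{\rm d}\nu/{\rm d}|\nu|-v|\le\epsilon_0$ holds $|\nu|$-almost everywhere. In this case
\begin{equation}\label{eqmassosc}
\theta(B(y,t))\le c\osc_{B(y,4t)}w(\cdot,t)+c\,e(B(y,5t))\,.
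\end{equation}
To see this, test \eqref{eqdec} with $v\,(\varphi*\psi_t)$, where $\varphi$ is a cut-off function which is supported in $B(y,4t)$ and equals one on $B(y,2t)$.

If $\nu$ is narrow, the only obstruction to monotonicity is the quadratic term in \eqref{eqidentity}. We first control it under an additional assumption. Given a rotation $R_0$, we call $(z,\rho)$ \emph{good} if
\[
|w(z,\rho)-R_0|+\theta(B(z,\rho))\le\epsilon_0\,.
\]

\begin{lemma}\label{lem:resolution}
Let $\nu$ be narrow, $B=B(y,t)$ and $0<\tau\le1$. Suppose that $(z,\rho)$ is good whenever $B(z,\rho)\subset B$ and $\rho\ge\tau t$. If $\epsilon_0$ is small enough, then $w$ is $(\Xi,E)$-monotone at $(y,t)$ with
\[
\Xi=\Lambda_{R_0}v/|\Lambda_{R_0}v|\,,\qquad E=c\bigl(e(B)+\tau^{2n}\epsilon_0^s\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $y=0$, $t=1$ and $e=e(B)$. By \eqref{eqgrad} we may assume $e\le\epsilon_0$. Put $\varrho(z)=1-|z|$ and $m=\int\psi\dv{|\nu|}$, and let $R$ minimize $I=\int_B\varrho^{2n}|P-R|^2\dv{z}$ among rotations. By \eqref{eqquad}, $|w(0,1)-R|^2\le cI\le c\epsilon_0$, and hence $|R-R_0|\le c\epsilon_0^{1/2}$. We claim that
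\begin{equation}\label{eqI}
I\le c\,\epsilon_0^{s-1}m+c\bigl(e+\tau^{2n}\epsilon_0^s\bigr)\,.
\end{equation}
Let $B_z=B(z,\varrho(z)/4)$ and $Z(z)=w(z,\varrho(z)/4)$. Comparison with a rotation closest to $Z(0)$ gives $I\le4\int_B\varrho^{2n}|P-Z(0)|^2\dv{z}$. By \eqref{eqquad} the set $\{\varrho\le8\tau\}$ contributes at most $c\tau^{2n}(e+\epsilon_0^s)$. For the remaining part we note that Fubini's theorem and $e(3B_z)\le c\varrho^{-n}e$ imply
\[
I'=\int_B\varrho^{2n}\,(\theta+e)(3B_z)\,|z|^{1-n}\dv{z}\le c(m+e)\,.
\]
If $\varrho(z)>4\tau$, then \eqref{eqquad} on $3B_z$ gives $\av{|P-Z|^2}_{B_z}\le c(e+\epsilon_0^{s-1}\theta)(3B_z)$. Thus
\[
\int_{\{\varrho>8\tau\}}\varrho^{2n}|P-Z|^2\dv{z}\le ce+c\epsilon_0^{s-1}I'\,.
\]
On $\{\varrho>8\tau\}$ we have $|Z-Z(0)|\le2\epsilon_0$. Integration along rays and \eqref{eqgrad} yield
\[
\int_{\{\varrho>8\tau\}}\varrho^{2n}|Z-Z(0)|^2\dv{z}\le c\epsilon_0\int_B\varrho^{2n+1}|DZ|\,|z|^{1-n}\dv{z}\le c\epsilon_0I'\,.
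\]
This proves \eqref{eqI}. Since $\psi+|D\psi|\le c\varrho^{2n}$, we infer from \eqref{eqidentity} and \eqref{eqderiv} that
\[
|Dw-m\Lambda_{R_0}v|+\bigl(|\partial_tw|-\tfrac32m\bigr)_+\le c\,\epsilon_0^{s-1}m+c\bigl(e+\tau^{2n}\epsilon_0^s\bigr)\,.
\]
In view of $|\Lambda_{R_0}v|\ge\frac12$ this gives \eqref{eqmono} for small $\epsilon_0$.
\end{proof}

The maximum principle now removes the additional assumption, and with it the error term which does not vanish with $e(B)$.

\begin{proposition}\label{prop:mono}
There are $\epsilon_0,\epsilon_1>0$, depending only on $n$, with the following property. If $\nu$ is narrow, $B=B(x,r)$ and $(\theta+e)(B)\le\epsilon_1$, then for some $\Xi$ the function $w$ is $(\Xi,c\,e(B))$-monotone on $\overline B(x,L\kappa r)\times[\kappa r/2,\kappa r]$.
\end{proposition}

\begin{proof}
Let $x=0$ and $r=1$, and let $R_0$ attain the minimum in \eqref{eqquad}. Fix $E>0$ with $e(B)\le E\le\epsilon_1$. We claim that all pairs $(z,\rho)$ with
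\begin{equation}\label{eqregion}
E^{1/(2n)}\le\rho\le\kappa\,,\qquad |z|\le\tfrac14+12L\sqrt{\kappa\rho}
\end{equation}
are good. For $\rho\ge\kappa/4$ this follows from \eqref{eqquad} if $\epsilon_1$ is small. Let $\rho<\kappa/4$, and assume by induction that the claim holds for radii of at least $2\rho$. We apply Lemma~\ref{lem:max} at $z$, with $t_l=2\rho$ and $t_0\in(\kappa/2,\kappa]$.

To check its hypothesis, let $t_l\le t\le t_0$ and $|y-z|\le2Lt$, and put $\tau=\max\{t/\kappa,2\rho/t\}$. If $B(z',\rho')\subset B(y,t)$ and $\rho'\ge\tau t$, then $\rho'\ge2\rho$ and
\[
|z'-z|\le3Lt\le3L\sqrt{\kappa\rho'}\le12L\bigl(\sqrt{\kappa\rho'}-\sqrt{\kappa\rho}\bigr)\,.
\]
So $(z',\rho')$ satisfies \eqref{eqregion} and is good. By Lemma~\ref{lem:resolution} the hypothesis holds with
\[
E_j=c\,t_j^{-n}E+c\,(t_j/\kappa+\rho/t_j)\,\epsilon_0^s\,,\qquad\text{and}\qquad \sum_jE_j\le c\bigl(E^{1/2}+\epsilon_0^s\bigr)\,.
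\]
Hence $|w(\cdot,2\rho)-R_0|\le c(\epsilon_1^{1/2}+\epsilon_0^s)$ on $B(z,8\rho)$. By \eqref{eqmassosc} and \eqref{eqgrad} a bound of the same form holds for $|w(z,\rho)-R_0|+\theta(B(z,\rho))$. Since $s>1$, we can choose first $\epsilon_0$ and then $\epsilon_1$ so that this bound is at most $\epsilon_0$. The claim is proved.

For $|y|\le L\kappa$ and $\kappa/2\le t\le\kappa$ we can now use Lemma~\ref{lem:resolution} with $\tau=E^{1/(2n)}/t$. It shows that $w$ is $(\Xi,cE)$-monotone at $(y,t)$. We let $E$ decrease to $e(B)$.
\end{proof}

\section{Estimate along chains of dyadic cubes}\label{secchain}

In this section $\beta$ is defined on $U=(-110,110)^n$. We extend $\mu$ by zero and write $\|\mu\|=|\mu|(U)$. Let $Q_0$ be a unit cube with center in $[0,\frac18]^n$, and let $\cD$ consist of the dyadic subcubes of its integer translates contained in $201Q_0$. The cubes of side $2^{-j}$ form generation $j$, and $Q^{(i)}$ is the ancestor of $Q$ which is $i$ generations above it. For $Q\in\cD$ with center $x_Q$ let $Q^*=8Q$. For $j\ge1$ let $M_j(Q)$ be the sum of $|\mu(S)|$ over the dyadic cubes $S\subset Q^*$ of side $2^{-j}\ell_Q$. We define
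\begin{gather*}
w_Q=w(x_Q,\kappa\ell_Q)\,,\qquad \gamma_Q=\av{d}_{Q^*}\,,\qquad m_Q=\ell_Q^{1-n}|\mu(Q)|\,,\\
\Theta_Q=\ell_Q^{1-n}\sum_{j\ge1}2^{-j/2}M_j(Q)\,,\qquad
\delta_Q=\ell_Q^{1-n}\sum_{j\ge1}2^{-j/2}\bigl(M_j(Q)-|\mu(Q^*)|\bigr)\,.
\end{gather*}
The number $\delta_Q\ge0$ measures how much the direction of $\mu$ varies in $Q^*$. Indeed, if $v$ is a unit tensor with $v\cdot\mu(Q^*)=|\mu(Q^*)|$, then
\begin{equation}\label{eqdefect}
M_j(Q)-|\mu(Q^*)|=\sum_S\bigl(|\mu(S)|-v\cdot\mu(S)\bigr)\,.
\end{equation}
Clearly $m_Q+\delta_Q\le c\Theta_Q$ and $\Theta_Q\le c\ell_Q^{1-n}|\mu(Q^*)|+\delta_Q$. If $S^*\subset Q^*$ and $\ell_S\ge\ell_Q/8$, then
\begin{equation}\label{eqnested}
\gamma_S\le c\gamma_Q\,,\qquad\delta_S\le c\delta_Q\,,\qquad\Theta_S\le c\Theta_Q\,.
\end{equation}
Since the cubes $S^*$ of one generation have overlap $8^n$, we also have
\begin{equation}\label{eqdecay}
\sum_{S\subset Q,\ \ell_S=2^{-j}\ell_Q}\Theta_S|S|\le c\,2^{-j/2}\Theta_Q|Q|\,,\qquad
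\sum_{\ell_S=2^{-j}}\Theta_S\ell_S^{n-1}\le c\|\mu\|\,.
\end{equation}

\begin{lemma}
The cube $Q_0$ can be chosen so that
\begin{equation}\label{eqdeltasum}
\sum_{Q\in\cD}\delta_Q\ell_Q^{n-1}\le c\|\mu\|\,.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $\alpha_k=2^{kn}\int_{\R^n}|\mu(x+[0,2^{-k})^n)|\dv{x}$ are nondecreasing in $k\in\mathbb Z$ and bounded by $\|\mu\|$. Sum $M_j(Q)-|\mu(Q^*)|$ over all cubes of side $2^{-k}$ of a dyadic grid in $\R^n$, and average over the translations of the grid by vectors in $[0,1)^n$. The result is $8^n(\alpha_{k+j}-\alpha_{k-3})$. Its sum over $k\ge0$ is at most $8^n(j+3)\|\mu\|$. We multiply by $2^{-j/2}$ and sum over $j$. As all terms are nonnegative, one of the admissible translations satisfies \eqref{eqdeltasum}.
\end{proof}

From now on $Q_0$ is fixed in this way.

\begin{lemma}\label{lem:narrow}
Let $Q\in\cD$. In the interior of $Q^*$ we have $\mu=\nu+\Div h$, where $\nu$ is narrow and $\av{|h|^s}_{Q^*}^{1/s}\le c\delta_Q$. Let $Y\subset Q^*$ be a union of dyadic cubes of side $\ell_Q/4$. Then
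\begin{equation}\label{eqcompare}
|\nu|(B)\le2|\mu(Y)|+c\delta_Q\ell_Q^{n-1}\,,\qquad
|\mu(Y)|\le\Bigl|\int\zeta\dv{\mu}\Bigr|+c\delta_Q\ell_Q^{n-1}
\end{equation}
for every ball $B$ with $\dist(B,\R^n\setminus Y)\ge\ell_Q/8$ and every $(c/\ell_Q)$-Lipschitz function $\zeta\ge\chi_Y$ supported in $Q^*$.
\end{lemma}

\begin{proof}
Let $\ell_Q=1$, and let $v$ be as in \eqref{eqdefect}. Put $\xi_i=v+v_i$, where the $v_i$ are the vertices of a regular simplex in $v^\perp$ centered at the origin. The $\xi_i$ form a basis of $V$ with mean $v$. We take the simplex so large that each unit tensor $z$ with $\xi_i\cdot z\ge0$ for all $i$ satisfies $|z-v|\le\epsilon_0$. By homogeneity, $\xi_i\cdot z\ge-c(|z|-v\cdot z)$ for all $z\in V$.

Let $\zeta\ge0$ have $C^{1/2}$ norm at most one on each dyadic cube of side $1/4$ in $Q^*$. Let $\zeta_1=0$, and for $j\ge2$ let $\zeta_j=\inf_S\zeta$ on each dyadic cube $S$ of side $2^{-j}$. Then $0\le\zeta_j-\zeta_{j-1}\le c2^{-j/2}$, and \eqref{eqdefect} gives
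\begin{equation}\label{eqpositive}
\xi_i\cdot\int_{Q^*}\zeta\dv{\mu}=\sum_{j\ge2}\xi_i\cdot\int_{Q^*}(\zeta_j-\zeta_{j-1})\dv{\mu}\ge-c\delta_Q\,.
\end{equation}
Since $W^{1,2n}_0\subset C^{1/2}$, the Hahn--Banach theorem shows that $\xi_i\cdot\mu$ is within $c\delta_Q$ in $W^{-1,s}$ of a nonnegative distribution $\nu_i$. We define $\nu$ by $\xi_i\cdot\nu=\nu_i$. This proves the first assertion.

Estimate \eqref{eqpositive} also holds with $v$ in place of $\xi_i$. We apply it to $\chi_Y-\zeta'$, where $\chi_B\le\zeta'\le\chi_Y$ is a cut-off function, and use $|\nu|\le2v\cdot\nu$. This gives the first estimate in \eqref{eqcompare}. For the second we apply it to $\zeta-\chi_Y$ and use $|\mu(Y)|\le v\cdot\mu(Y)+c\delta_Q$.
\end{proof}

Combining this lemma with \eqref{eqgrad} we obtain
\begin{align}
|w(x,\kappa\ell_Q)-w_Q|&\le c(\Theta_Q+\gamma_Q)&&\text{for }x\in6Q\,,\label{eqhoriz}\\
|w_{Q'}-w_Q|&\le c\bigl(\ell_Q^{1-n}|\mu(Q\cup Q')|+\gamma_Q+\delta_Q\bigr)\,,\label{eqstep}
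\end{align}
where $Q'$ is a child of $Q$ or a cube of the same size which shares a face with $Q$. For $Q'\subset Q$ we write $\delta[Q',Q]=\sum_{Q'\subsetneq S\subset Q}\delta_S$, and similarly for $\gamma$.

\begin{lemma}\label{lem:chain}
For all $Q'\subset Q$ in $\cD$,
\[
|w_{Q'}-w_Q|+\Theta_{Q'}\le c\bigl(\Theta_Q+\gamma[Q',Q]+\delta[Q',Q]\bigr)\,.
\]
\end{lemma}

\begin{proof}
Let $Q=S_0\supset S_1\supset\dots\supset S_l=Q'$ be the chain of dyadic cubes, let $\ell_j=\ell_{S_j}$, and let $\eta$ be the sum in parentheses. Let $i\ge1$, and let $\varphi$ be a cut-off function which is supported in $10S_i$ and equals one on $9S_i$. We use \eqref{eqcompare} for $S_{i-1}$, with $Y=S_i^*$ and $\zeta=\varphi*\psi_{\kappa\ell_i}$. Together with \eqref{eqnested} this gives
\begin{equation}\label{eqTheta}
\Theta_{S_i}\le c\osc_{10S_i}w(\cdot,\kappa\ell_i)+c\eta\,.
\end{equation}
Since $w$ is bounded, the lemma follows if $\eta$ is bounded below by a dimensional constant.

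For small $\eta$ we prove by induction that $|w_{S_i}-w_Q|+\Theta_{S_i}\le c_1\eta$. Assume this for all indices $j<i$, and let $x\in10S_i$. The ball $B_j=B(x,\ell_j)$ has distance at least $\ell_j/4$ from the complement of $S_j^*$. For the decomposition which Lemma~\ref{lem:narrow} provides in $S_j^*$ we thus have $\theta(B_j)\le cc_1\eta$ and $e(B_j)\le c(\gamma_{S_j}+\delta_{S_j})$. If $\eta$ is small, Proposition~\ref{prop:mono} applies to each $B_j$. Lemma~\ref{lem:max} with $t_j=\kappa\ell_j$ and \eqref{eqhoriz} then give $|w(x,\kappa\ell_i)-w_Q|\le c\eta$, with $c$ independent of $c_1$. By \eqref{eqTheta} the induction closes for a sufficiently large $c_1$.
\end{proof}

Next we show that $\gamma$ has to be summed only over a sparse set of cubes.

\begin{proposition}\label{prop:sparse}
There is a $2$-sparse family $\cS_0\subset\cD$ such that the sums $\Gamma_Q=\sum_{S\in\cS_0,\,S\supset Q}\gamma_S$ satisfy $\gamma_Q\le c\Gamma_Q$ and
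\begin{equation}\label{eqchain}
|w_{Q'}-w_Q|+\Theta_{Q'}\le c_2\bigl(\Theta_Q+\Gamma_{Q'}+\delta[Q',Q]\bigr)\qquad\text{for all }Q'\subset Q\,.
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: Construction.} The unit cubes belong to $\cS_0$. Let $S\in\cS_0$. If $\gamma_S=0$, we select no subcube of $S$. Otherwise we call a cube $W\subset S$ \emph{low} if $\Theta_W\le\gamma_S$. For a large constant $A$ we add to $\cS_0$ the maximal cubes $Q\subsetneq S$ which satisfy one of the following conditions, and then repeat the procedure in each of them.
\begin{itemize}
\item[(a)] $\gamma_Q>A\gamma_S$.
\item[(b)] $\Theta_Q>A(\ell_Q/\ell_S)^{1/4}\Theta_S$.
\item[(c)] $Q$ lies in no low cube, and it is more than $A\Theta_T/\gamma_S$ generations below some cube $T$ with $Q\subset T\subset S$.
\item[(d)] $Q$ lies in a maximal low cube $W$, and $\Theta_Q>A\gamma_S$ or $|w_Q-w_W|>A^2\gamma_S$.
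\end{itemize}
We show that the selected cubes have total measure at most $c|S|/A$. For (a) this is the weak type estimate of the maximal function, and for (b) it follows from \eqref{eqdecay}. In (c) let $2^i<\Theta_T/\gamma_S\le2^{i+1}$, $i\ge0$. Then $\Theta_Q>\gamma_S$, and $Q$ is more than $A2^i$ generations below a maximal subcube of $S$ with $\Theta\le2^{i+1}\gamma_S$. By \eqref{eqdecay} these cubes $Q$ cover at most
\[
c\sum_{i\ge0}\ \sum_{j>A2^i}2^{i-j/2}|S|\le c|S|/A\,.
\]
The first alternative in (d) is covered by \eqref{eqdecay} in $W$. For the remaining cubes, the numbers $\gamma_Q$, $\Theta_Q$, $\gamma_W$, $\Theta_W$ are at most $A\gamma_S$. By \eqref{eqhoriz}, $|w(x,\kappa\ell_Q)-w(x,\kappa\ell_W)|>A^2\gamma_S/2$ on $Q$ if $A$ is large. We conclude by \eqref{eqweak} and Lemma~\ref{lem:narrow}, covering $W$ by a bounded number of balls of radius $\kappa\ell_W$. We fix $A$ so that the selected cubes cover at most half of $S$. Then $\cS_0$ is $2$-sparse, and $\gamma_Q\le A\Gamma_Q$ by (a).

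\medskip\noindent
{\em Step 2: Chains between two selections.} Let $Q'\subset Q\subset S\in\cS_0$, and assume that no cube of $\cS_0$ lies strictly between $Q'$ and $S$. We claim that
\begin{equation}\label{eqtree}
|w_{Q'}-w_Q|+\Theta_{Q'}\le c\bigl(\Theta_Q+\gamma_S+\delta[Q',Q]\bigr)\,.
\end{equation}
If $\gamma_S=0$, this is Lemma~\ref{lem:chain}. Otherwise that lemma allows us to remove the last step of the chain, so we may assume that no cube between $Q'$ and $S$ satisfies any of (a)--(d). The part of the chain inside a low cube is controlled by (d). By (c) and (a), the part above it has at most $A\Theta_Q/\gamma_S+1$ cubes, each with $\gamma\le A\gamma_S$. Lemma~\ref{lem:chain} for this part gives \eqref{eqtree}.

\medskip\noindent
{\em Step 3: General chains.} By \eqref{eqtree} it suffices to prove \eqref{eqchain} for $Q,Q'\in\cS_0$. We call the gap between consecutive cubes of $\cS_0$ in the chain \emph{long} if it spans more than $J$ generations, and we cut the chain at the end of each long gap. Consider a resulting piece, from $T$ to $T'$. It consists of short gaps from $T$ to some $T''$, followed by one long gap, which may be absent in the last piece. Let $\eta_T=\delta[T',T]+\sum\gamma_S$, where the sum is over $S\in\cS_0$ with $T'\subsetneq S\subset T$. By Lemma~\ref{lem:chain} and (a),
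\[
|w_{T''}-w_T|+\Theta_{T''}\le c\Theta_T+cJ\eta_T\,.
\]
Across a long gap, (b) and \eqref{eqnested} give $\Theta_{T'}\le c2^{-J/4}\Theta_{T''}$. We fix $J$ so that $\Theta_{T'}\le\frac12\Theta_T+c\eta_T$ for all pieces except possibly the last. Then $\sum_T\Theta_T\le2\Theta_Q+c\sum_T\eta_T$. On each piece $|w_{T'}-w_T|+\Theta_{T'}\le c(\Theta_T+\eta_T)$, by the last display and \eqref{eqtree}. Summation gives \eqref{eqchain}.
\end{proof}

\section{Global estimate: the field of rotations and proof of Theorems~\ref{theo:main} and~\ref{theo:pointwise}}\label{secglobal}

We keep the notation of Section~\ref{secchain} and begin with an interior estimate.

\begin{proposition}\label{prop:interior}
There are $H\in BV(Q_0;\R^{n\times n})$ and a $c$-sparse family $\cS_1\subset\cD$ with
\[
|DH|(Q_0)+\int_{Q_0}|H-w_{Q_0}|\dv{x}\le c\|\mu\|\,,\qquad
d+|\beta-H|\le c\sum_{S\in\cS_1}\gamma_S\,\chi_{100S}\quad\text{a.e.\ in }Q_0\,.
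\]
\end{proposition}

\begin{proof}
{\em Step 1: A monotone amplitude.} We set
\[
a^0_Q=\sup_{Q'\subset Q}\bigl(\Theta_{Q'}-c_2\Gamma_{Q'}-c_2\delta[Q',Q]\bigr)_+\,.
\]
By \eqref{eqchain}, $\Theta_Q-c_2\Gamma_Q\le a_Q^0\le c_2\Theta_Q$. By definition, $a^0_{Q'}\le a^0_Q+c_2\delta[Q',Q]$ for $Q'\subset Q$. Let $a_Q=\max_Sa_S^0$ and $\bar\delta_Q=\sum_S\delta_S$, where $S$ runs over the cubes of $\cD$ in $5Q$ with $\ell_S=\ell_Q$. Then \eqref{eqdeltasum} holds for $\bar\delta$, and
\begin{gather}
a_{Q'}\le a_Q+c\bar\delta_Q\qquad\text{if }5Q'\subset5Q\text{ and }\ell_{Q'}\ge\ell_Q/8\,,\label{eqamono}\\
a_Q\le c\max\{m_S: S\subset12Q,\ \ell_S=\ell_Q/2\}+c\bar\delta_Q\,.\label{eqamass}
\end{gather}
For $a,b\ge0$ let $\Psi(a,b)=\min\{1,b/a\}$, with $\Psi(a,0)=0$ and $\Psi(0,b)=1$ for $b>0$. Distinguishing the cases $a'\le b'$ and $a'>b'$ one checks that
\begin{equation}\label{eqPsi}
(a'+b')\bigl(\Psi(a,b)-\Psi(a',b')\bigr)\le2(a'-a)_+\qquad\text{if }b'\ge b\,.
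\end{equation}
We shall also use that $|\mu(Q)|$ is at most the sum of $|\mu(S)|$ over the children $S$ of $Q$. For any numbers $\Psi_S\in[0,1]$ and any $k$ this implies, by telescoping,
\begin{equation}\label{eqtelescope}
\sum_{2^{-k}\le\ell_S\le2^{-i}}|\mu(S)|\bigl(\Psi_S-\Psi_{S^{(i)}}\bigr)\le i\,\|\mu\|\,.
\end{equation}
The sum may be taken over $\cD$ or over the subcubes of $Q_0$.

\medskip\noindent
{\em Step 2: Transition cubes.} Let $N(Q)$ be the set of cubes in $\cD$ of side $\ell_Q$ or $2\ell_Q$ whose closure meets $\overline Q$. Let $K\ge1$ be a constant, to be fixed in Step~4. We define numbers $b_Q$, $\pi_Q$ and a family $\cT$ by induction on the generation:
\begin{gather*}
b_Q=K\sum_{S\in\cS_0,\ \ell_S\ge\ell_Q,\ 5Q\subset100S}\gamma_S+\sum_{S\in\cT,\ \ell_S>\ell_Q,\ 5Q\subset100S}\gamma_S\,,\\
\Psi_Q=\Psi(a_Q,b_Q)\,,\qquad \pi_Q=\min\{1,2-2\Psi_Q\}\,,
\end{gather*}
and $Q\in\cT$ if $Q\subset Q_0$ and $\pi$ is not constant on $N(Q)$. The number $\pi_Q$ will be the fraction of the increment of $w$ at $Q$ which is assigned to $H$. If $\pi_Q<1$ then $a_Q<2b_Q$, and if $\pi_Q>0$ then $a_Q\ge b_Q$. Furthermore,
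\begin{equation}\label{eqb}
b_{Q'}\ge b_Q\ \text{ if }5Q'\subset5Q\,,\qquad K\Gamma_T\le b_Q\ \text{ if }\ell_T\ge\ell_Q\text{ and }5Q\subset100T\,.
\end{equation}
With \eqref{eqnested} and the lower bound for $a^0$ it follows that
\begin{equation}\label{eqneighbor}
\gamma_Q\le cb_W\,,\qquad\Theta_Q\le c(a_W+b_W)\qquad\text{for }W\in N(Q)\,.
\end{equation}

We show that $\cT$ is sparse. For $Q\in\cT$ there is $W\in N(Q)$ with $\pi_W<1$. Hence $b_W>0$ and $\Theta_Q\le cb_W$. Let $S\in\cT$ be a subcube of $Q$, at least three generations below it, and choose $W'\in N(S)$ with $\pi_{W'}>0$. Then $5W'\subset5W$, so that by \eqref{eqnested}
\[
b_W\le b_{W'}\le a_{W'}\le c\,\Theta_{S^{(2)}}\,.
\]
Now \eqref{eqdecay} gives $\sum_{S\in\cT,\,S\subset Q}|S|\le c_3|Q|$. Let $E_Q$ be the set of points of $Q$ which lie in at most $2c_3$ of these cubes $S$. Then $|E_Q|\ge|Q|/2$ and $\sum\chi_{E_Q}\le2c_3$. Thus $\cS_1=\cS_0\cup\cT$ is $c$-sparse.

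\medskip\noindent
{\em Step 3: The curl on transition cubes.} We prove that
\begin{equation}\label{eqcostmu}
\sum_{Q\subset Q_0}|\mu(Q)|\osc_{N(Q)}\pi\le c\|\mu\|\,.
\end{equation}
The first two generations contribute at most $2\|\mu\|$. For the others let $S$ be a child of $Q$ and $W\in N(Q)$. Then $5S\subset5W\subset5S^{(3)}$. By \eqref{eqneighbor}, $m_S$ is bounded by $c(a_W+b_W)$ and by $c(a_S+b_S)$. Hence \eqref{eqamono}, \eqref{eqPsi} and \eqref{eqb} give
\[
m_S(\Psi_{S^{(3)}}-\Psi_W)\le c\bar\delta_{S^{(3)}}\,,\qquad m_S(\Psi_W-\Psi_S)\le c\bar\delta_W\,.
\]
Therefore
\[
|\mu(S)|\osc_{N(Q)}\Psi\le|\mu(S)|(\Psi_S-\Psi_{S^{(3)}})+c\,\ell_Q^{n-1}\Bigl(\bar\delta_{S^{(3)}}+\sum_{W\in N(Q)}\bar\delta_W\Bigr)\,.
\]
We sum over $S$ and obtain \eqref{eqcostmu} from \eqref{eqtelescope} and \eqref{eqdeltasum}.

\medskip\noindent
{\em Step 4: The strain on transition cubes.} We prove that
\begin{equation}\label{eqcostgamma}
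\sum_{Q\in\cT}\gamma_Q\ell_Q^{n-1}\le c\|\mu\|\,.
\end{equation}
For $Q\in\cT$ with $\gamma_Q>0$ choose $W\in N(Q)$ with $\pi_W>0$, so that $\gamma_Q\le cb_W\le ca_W$. By \eqref{eqamass}, either $b_W\le c\bar\delta_W$, or $b_W\le cm_{S_0}$ for a cube $S_0\subset12W$ of side $\ell_W/2$. Cubes of the first kind are covered by \eqref{eqdeltasum}. For the others let $S=S(Q)$ maximize $m_S\ell_S^{2n}$ among the dyadic cubes with $24S\subset24S_0$. The maximum exists because $m_S\le\|\mu\|\ell_S^{1-n}$. We have $S\subset24W\subset51Q$ and $\ell_S=2^{-i}\ell_Q$ for some $i=i(Q)\ge0$. In particular, each pair $(S,i)$ comes from a bounded number of cubes $Q$. The cubes of side $\ell_S/2$ in $12S$ take part in the maximization. Hence
\begin{equation}\label{eqpick}
2^{2ni}b_W\le cm_S\,,\qquad a_S\le cm_S+c\bar\delta_S\,.
\end{equation}
If $T$ is the ancestor of $S$ of side $\ell_W$, then \eqref{eqb} gives
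\begin{equation}\label{eqGammaS}
\Gamma_S\le\Gamma_T+c2^{ni}\gamma_T\le c2^{ni}b_W/K\,.
\end{equation}
The constants in \eqref{eqpick} and \eqref{eqGammaS} do not depend on $K$. Since $a_S\ge\Theta_S-c_2\Gamma_S$, we can fix $K$ so large that $m_S\le ca_S$.

If $\bar\delta_S\ge m_S$, then $\gamma_Q\ell_Q^{n-1}\le c2^{-i}\bar\delta_S\ell_S^{n-1}$, and these cubes are again covered by \eqref{eqdeltasum}. For the remaining ones $a_S$ and $m_S$ are comparable. Fix $i$. For $S\in\cD$ let $\sigma_S$ be the sum of $\gamma_Q$ over the remaining cubes with $S(Q)=S$ and $i(Q)=i$, and put
\[
b_S'=\epsilon_2\,2^{ni}\Bigl(\Gamma_S+\sum_{T\supset S}\sigma_T\Bigr)\,,\qquad\Psi'_S=\Psi(a_S,b'_S)\,.
\]
We claim that $b_S'\le a_S$ whenever $\sigma_S>0$, if the constant $\epsilon_2>0$ is small. Let $Q$ give the largest contribution to $\sigma_S$, and let $W$ be as above. Then $\sigma_S\le cb_W$. A cube $Q'$ which contributes to $\sigma_T$ with $T\supsetneq S$ satisfies $\ell_{Q'}\ge\ell_W$ and $S\subset51Q'\cap24W$, hence $5W\subset100Q'$. If $\ell_{Q'}>\ell_W$, then $\gamma_{Q'}$ is one of the terms of $b_W$. The number of the others is bounded, and they satisfy $\gamma_{Q'}\le cb_W$ by \eqref{eqb}. Thus $\sum_{T\supset S}\sigma_T\le cb_W$, and the claim follows from \eqref{eqpick} and \eqref{eqGammaS}.

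Let now $S\in\cD$ have parent $T$. By the claim,
\[
\epsilon_22^{ni}\sigma_S/a_S\le\Psi'_S-\Psi(a_S,b'_T)\,,
\]
where the left-hand side is zero if $\sigma_S=0$. Since $\Gamma_S\le c\Gamma_T$, we have $m_S\le c(a_S+b'_T)$. So \eqref{eqPsi} and \eqref{eqamono} give $m_S(\Psi'_T-\Psi(a_S,b'_T))\le c\bar\delta_T$. It follows that
\[
2^{ni}\sigma_S\ell_S^{n-1}\le c\Bigl(|\mu(S)|(\Psi'_S-\Psi'_T)+c\bar\delta_T\ell_T^{n-1}\Bigr)\,.
\]
For unit cubes the claim bounds the left-hand side by $c|\mu(S)|$. By \eqref{eqtelescope} and \eqref{eqdeltasum} we obtain $\sum_S\sigma_S\ell_S^{n-1}\le c2^{-ni}\|\mu\|$. We multiply by $2^{(n-1)i}$ and sum over $i$. This proves \eqref{eqcostgamma}.

\medskip\noindent
{\em Step 5: The part of bounded variation.} Let $w_j$, $\pi_j$, $b_j$, $\bar\delta_j$ be the functions on $Q_0$ which equal $w_Q$, $\pi_Q$, $b_Q$, $\bar\delta_Q$ on each cube $Q$ of generation $j$. Put $X_k=\sum_{j<k}\pi_j(w_{j+1}-w_j)$. At a point of a face inside $Q_0$ we denote the two traces by $\pm$. Summation by parts gives
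\[
X_k^+-X_k^-=\sum_{j<k}(\pi_j^+-\pi_j^-)(w_{j+1}^+-w_j^+)+\sum_{0<j<k}(\pi_{j-1}^--\pi_j^-)(w_j^+-w_j^-)+\pi_{k-1}^-(w_k^+-w_k^-)\,.
\]
The terms with index $j$ vanish unless the point lies on a face of generation $j$. By \eqref{eqstep}, the two sums contribute to $|DX_k|(Q_0)$ at most
\[
c\sum_{Q\subset Q_0}\bigl(|\mu(Q)|+(\gamma_Q+\delta_Q)\ell_Q^{n-1}\bigr)\osc_{N(Q)}\pi\le c\|\mu\|\,,
\]
where we used \eqref{eqcostmu}, \eqref{eqcostgamma} and \eqref{eqdeltasum}. If $\pi_Q>0$, then $\gamma_Q\le ca_Q$. By \eqref{eqdecay}, the sum of $(a_Q+\Theta_Q)\ell_Q^{n-1}$ over one generation is at most $c\|\mu\|$. This controls the last term, and it also shows that $\|\pi_j(w_{j+1}-w_j)\|_1\le c2^{-j}\|\mu\|$. Hence $\|X_k\|_{BV(Q_0)}\le c\|\mu\|$.

\medskip\noindent
{\em Step 6: The remainder.} At each point of $Q_0$ and for $k<l$ we have
\begin{equation}\label{eqremainder}
\Bigl|\sum_{k\le j<l}(1-\pi_j)(w_{j+1}-w_j)\Bigr|\le c_4b_l+c_4\sum_{k\le j<l}\bar\delta_j\,.
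\end{equation}
Indeed, write $1-\pi_j=\int_0^1\chi_{\{\pi_j<\lambda\}}\dv{\lambda}$. For fixed $\lambda$ let $[i,i')\subset[k,l)$ be a maximal interval of indices with $\pi_j<\lambda$. Since $\pi_i<1$, estimates \eqref{eqchain}, \eqref{eqb} and \eqref{eqneighbor} give $|w_{i'}-w_i|\le cb_{i'}+c\sum_{i\le j<i'}\bar\delta_j$. Either $i'=l$ or $\pi_{i'-1}<\lambda\le\pi_{i'}$. We sum over the intervals and integrate in $\lambda$. As $b_j(\pi_j-\pi_{j-1})_+\le c\bar\delta_{j-1}$ by \eqref{eqPsi}, we arrive at \eqref{eqremainder}.

Let $G_0=0$. Let $G_{j+1}$ be obtained from $G_j+(1-\pi_j)(w_{j+1}-w_j)$ by replacing each entry $\xi$ with $\operatorname{sign}(\xi)(|\xi|-c_4\bar\delta_j)_+$. Suppose that an entry of $G_l$ is positive at some point, and let $k<l$ be the last index for which it is not. Then \eqref{eqremainder} shows that the entry is at most $c_4b_l$. The same holds for negative entries, so that $|G_l|\le cb_l$.

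The field $H_l=w_l-G_l$ is the sum of $w_{Q_0}+X_l$ and of $l$ corrections. The $j$-th correction is constant on the cubes of generation $j+1$ and bounded by $c\bar\delta_j$. By Step~5 and \eqref{eqdeltasum}, $\|H_l-w_{Q_0}\|_{BV(Q_0)}\le c\|\mu\|$. A subsequence converges in $L^1$ and almost everywhere to a field $H$ with the same bound. By Lebesgue's theorem, $w_l\to P$ and $d\le c\sup_lb_l$ almost everywhere. Therefore
\[
d+|\beta-H|\le c\sup_lb_l\le c\sum_{S\in\cS_1}\gamma_S\chi_{100S}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pointwise}]
{\em Step 1: Whitney cubes.} Let $T_0\supset\Omega$ be a cube of side comparable to $\operatorname{diam}\Omega$. Let $\mathcal W$ be the family of its maximal dyadic subcubes $W$ with $1000W\subset\Omega$. The cubes $\widetilde W=440W$ have bounded overlap. We rescale $\widetilde W$ to $U$, so that $W$ becomes a subset of $Q_0$, and apply Proposition~\ref{prop:interior}. This gives a field $H_W$ on $W$, a sparse family of cubes in $\widetilde W$, and a matrix $w^W$ which corresponds to $w_{Q_0}$. By the trace inequality, $(H_W-w^W)\chi_W$ has total variation at most $c|\mu|(\widetilde W)$ in $\R^n$. If $W,W'\in\mathcal W$ touch, then \eqref{eqgrad} with $\nu=\mu$ and $h=0$ gives
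\begin{equation}\label{eqwhitney}
|w^W-w^{W'}|\le c\,\ell_W^{1-n}|\mu|(\widetilde W)+c\av{d}_{\widetilde W}\,.
\end{equation}

\medskip\noindent
{\em Step 2: Passage to the boundary.} We construct a field $H^0$ with
\begin{equation}\label{eqHzero}
|DH^0|(\Omega)\le c|\mu|(\Omega)\,,\qquad
\Bigl|\sum_Ww^W\chi_W-H^0\Bigr|\le c\sum_W\av{d}_{\widetilde W}\,\chi_{cW}\quad\text{in }\Omega\,.
\end{equation}
In a John domain each $W\in\mathcal W$ is joined to a fixed cube $W_0$ by a chain of touching cubes $W'\in\mathcal W$ with $W\subset cW'$. If $\mu=0$, then $H^0=w^{W_0}$ satisfies \eqref{eqHzero}, by \eqref{eqwhitney}.

Let now $\Omega$ be uniform. For each dyadic cube $T\subset T_0$ which contains a cube of $\mathcal W$ we choose $W(T)\in\mathcal W$ of side comparable to $\ell_T$ and within distance $c\ell_T$ of $T$, with $W(T)=T$ for $T\in\mathcal W$. By uniformity, $W(T)$ and $W(T^{(1)})$ are joined by a chain of at most $c$ touching cubes of $\mathcal W$, see \cite[Section~2]{Jones}. Each cube of $\mathcal W$ occurs in a bounded number of these chains. By \eqref{eqwhitney} we can write $w^{W(T)}-w^{W(T^{(1)})}=A_T+A_T'$ with
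\[
|A_T|\le c\,\ell_T^{1-n}\sum|\mu|(\widetilde W)\,,\qquad|A_T'|\le c\sum\av{d}_{\widetilde W}\,,
\]
where the sums run over the chain. Then $H^0=w^{W(T_0)}+\sum_{T\ne T_0}A_T\chi_T$ satisfies \eqref{eqHzero}.

In both cases let $H=H^0+\sum_W(H_W-w^W)\chi_W$. Let $\cS$ consist of the cubes $cW$ and of the cubes $100S$ from all local families. Then $\cS$ is $c$-sparse, and
\[
|DH|(\Omega)\le c|\mu|(\Omega)\,,\qquad d+|\beta-H|\le c\,\cA_\cS d\,.
\]

\medskip\noindent
{\em Step 3: Projection onto $\SO(n)$.} By the coarea formula there is $\lambda\in(\frac14,\frac12)$ such that $Y=\{\dist(H,\SO(n))>\lambda\}$ has perimeter at most $c|DH|(\Omega)$ in $\Omega$. Let $\Pi$ be a bounded Lipschitz map which agrees with the nearest-point projection within distance $\frac12$ of $\SO(n)$. We put $R=\Id$ on $Y$ and $R=\Pi(H)$ elsewhere. Then $|DR|(\Omega)\le c|DH|(\Omega)$ and
\[
|R-H|\le c\dist(H,\SO(n))\le c(d+|\beta-H|)\,.
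\]
This gives \eqref{eqBV} and \eqref{eqpointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $R$ and $\cS$ be as in Theorem~\ref{theo:pointwise}, and write $\cA=\cA_\cS$. We put
\begin{equation}\label{eqsplit}
F=\frac{\cA f}{\cA f+\cA g}\,(\beta-R)\,,\qquad G=\frac{\cA g}{\cA f+\cA g}\,(\beta-R)\,,
\end{equation}
with $0/0=0$. Then $\beta=R+F+G$, $|F|\le c\cA f$ and $|G|\le c\cA g$. If $M$ denotes the Hardy--Littlewood maximal operator, then
\begin{equation}\label{eqduality}
\int\cA f\,|\varphi|\dv{x}\le c\sum_{S\in\cS}\av{|f|}_S\av{|\varphi|}_S|E_S|\le c\int Mf\,M\varphi\dv{x}\,.
\end{equation}
Hence $\|\cA f\|_p\le c\frac{p^2}{p-1}\|f\|_p$ for $1<p<\infty$. Applied with all exponents $r\ge2$, this gives $[\cA f]_\infty\le c\|f\|_\infty$. Finally, $\cA$ is bounded by a multiple of a sum of $3^n$ dyadic sparse operators, and these are of weak type $(1,1)$, see \cite{LN}. This proves \eqref{eqmixed}.
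\end{proof}

\section{Applications and extensions}\label{secappl}

\subsection{Weights, variable exponents and multiple terms}
Let $X$ be a Banach function space on $\R^n$ with associate space $X'$, and put $C_X=\|M\|_{X\to X}\|M\|_{X'\to X'}$. This number is finite for $L^p(\omega)$ with $1<p<\infty$ and a Muckenhoupt weight $\omega\in A_p$, for $L^{p(\cdot)}$ with a globally log-H\"older exponent bounded away from $1$ and $\infty$, and for the Lorentz spaces $L^{p,r}$ with $1<p<\infty$ and $1\le r\le\infty$.

\begin{corollary}
Let $\Omega$, $\beta$ and $R$ be as in Theorem~\ref{theo:pointwise}. Suppose that $d=\sum_{i=1}^Nf_i$ with $f_i\in X_i$ and $C_{X_i}<\infty$. Then $\beta=R+\sum_iF_i$ with
\[
\|F_i\|_{X_i}\le c\,C_{X_i}\|f_i\|_{X_i}\,.
\]
The constant $c$ depends neither on the spaces nor on $N$.
\end{corollary}

\begin{proof}
Use \eqref{eqsplit} with $N$ terms, and then \eqref{eqduality}.
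\end{proof}

\subsection{Distance from a constant rotation}

\begin{corollary}
In Theorem~\ref{theo:main} there is a constant $R_*\in\SO(n)$ with
\[
\|R-R_*\|_{L^{n/(n-1),1}(\Omega)}\le c\,|\Curl\beta|(\Omega)\,.
\]
In particular, for $n/(n-1)\le p<\infty$,
\[
\|\beta-R_*\|_p\le c\,p\,\|\dist(\beta,\SO(n))\|_p+c\bigl(|\Curl\beta|(\Omega)\bigr)^{\frac{n}{(n-1)p}}\,.
\]
\end{corollary}

\begin{proof}
The relative isoperimetric inequality holds on John domains. Together with the coarea formula it gives $\|R-A\|_{L^{n/(n-1),1}}\le c|DR|(\Omega)$, where $A$ is the matrix of the medians of the entries of $R$. A rotation $R_*$ closest to $A$ satisfies $|R-R_*|\le2|R-A|$. The second estimate follows because $|R-R_*|\le2\sqrt n$.
\end{proof}

This contains the estimates of \cite{MSZ,LL,CG} mentioned in the introduction. The estimate of \cite{Gi} follows for $n=q=2$ from the choice $f=d\chi_{\{d>1\}}$, $g=d\chi_{\{d\le1\}}$.

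\subsection{Optimality}
Already for gradients, the norms in \eqref{eqmixed} cannot be replaced by those of $L^1$ and $L^\infty$. For $L^1$ this is the counterexample of Conti, Faraco and Maggi \cite{CFM}. For $q=\infty$ consider John's spiral \cite{John}, that is, $u_\lambda(x)=\exp(\lambda\log|x|\,J)\,x$ on the unit ball, with $J=e_2\otimes e_1-e_1\otimes e_2$. Then $\dist(Du_\lambda,\SO(n))\le\lambda$, while $(Du_\lambda-\Id)/\lambda$ converges as $\lambda\to0$ to the sum of $J\log|x|$ and a bounded field. The distance of this limit from the constants in $L^r$ grows linearly in $r$. Hence the factor $r$ in the definition of $[\,\cdot\,]_\infty$ cannot be replaced by $o(r)$. Moreover, linearization of \eqref{eqmixed} with $g=0$ yields Korn's inequality with a constant of order $p^2/(p-1)$. This is the order of the best constant, see \cite{Ca}.

Finally we show that the two classes of domains in Theorem~\ref{theo:main} have to be distinguished.

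\begin{proposition}
For $n=p=2$ and $g=0$, estimates \eqref{eqBV} and \eqref{eqmixed} do not hold for general $\beta$ with a constant which depends only on the John constant.
\end{proposition}

\begin{proof}
Let $K$ be a closed von Koch snowflake inside an open disc $B$, and let $B_0$ be a small disc centered on $\partial K$. Then $B\setminus(\partial K\setminus B_0)$ is a John domain. Let $\{x_k\}$ be a maximal $\rho$-separated subset of $\partial K\setminus B_0$, and let $\Omega_\rho=B\setminus\bigcup_k\overline B(x_k,\rho/10)$. For small $\rho$ these domains have bounded John constants. Indeed, the John curves of the first domain have to be changed only on an initial piece of length $c\rho$, where they are led around the removed discs.

Let $\varphi\colon B\to[0,1]$ be smooth, zero on $2B_0$ and one outside $3B_0$. Let $\beta_\rho^0$ be the rotation by the angle $\varphi\,(\chi_K*\psi_\rho)$. Its curl is the sum of a bounded function and of functions $\mu_k$ which are supported in $B(x_k,2\rho)$ and bounded by $c/\rho$. By the solvability of the divergence equation on a disc, there are uniformly bounded fields $\beta_k$ supported in $B(x_k,3\rho)$ such that $\Curl\beta_k-\mu_k$ is supported in $B(x_k,\rho/10)$. For $\beta_\rho=\beta_\rho^0-\sum_k\beta_k$ we then have $|\Curl\beta_\rho|(\Omega_\rho)\le c$. Since $|\partial K|=0$, the fields $\beta_\rho$ converge in $L^2(B)$ to the rotation $\beta_*$ by the angle $\varphi\chi_K$.

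If the estimates held uniformly, there would be fields of rotations $R_\rho$ with $|DR_\rho|(\Omega_\rho)\le c$ and $\|R_\rho-\beta_*\|_{L^2(\Omega_\rho)}\to0$. We extend $R_\rho$ to each removed disc by its mean over the surrounding annulus of outer radius $\rho/2$. These annuli are disjoint, so the variation in $B$ remains bounded. Thus $\beta_*\in BV(B)$. This is false, since $K$ has infinite perimeter outside $3B_0$.
\end{proof}

\end{document}
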